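\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\Co}{C_0(0,1]}
\newcommand{\Qt}{\widetilde{Q}}

\begin{document}

\title[Opposite Algebras and Nuclear Tensor Factors]{A Simple Exact
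C*-Algebra not Anti-isomorphic to Itself after Tensoring with any
Nuclear C*-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simple separable unital exact C*-algebra $D$ such that
$D \otimes F$ is not stably isomorphic to its opposite algebra for any
nonzero nuclear C*-algebra~$F$. This includes $F = \OO_2$. In fact, $D$
is not even a tensor factor of $D^{\op} \otimes F$. The algebra $D$ is
quasidiagonal, absorbs the Jiang-Su algebra, has a unique tracial state,
and is unitally KK-equivalent to~$\C$. Thus the Elliott invariant of any
unital classifiable C*-algebra is also that of a simple exact algebra
with no anti-automorphism. More generally, for an arbitrary nonzero
separable C*-algebra~$A$, almost every member $D_\theta$ of a three
parameter family of such algebras has the property that
$D_\theta \otimes A$ is not stably isomorphic to its opposite.
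\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

Reversing the multiplication of a C*-algebra $A$ gives its opposite
algebra~$A^{\op}$. This operation does not change K-theory, traces, or
the Cuntz semigroup, so it is hard to tell a simple C*-algebra from its
opposite. It becomes harder as one tensors with nuclear algebras. The
extreme case is the Cuntz algebra~$\OO_2$, which absorbs every simple
separable unital nuclear C*-algebra~\cite{KP}.

We construct a simple separable unital exact C*-algebra $D$ whose
asymmetry survives all such tensor products. It satisfies
\begin{equation}\label{Eq:Main}
D \otimes A \not\cong D^{\op} \otimes F
\quad \text{for all $A \neq 0$ and all nuclear $F$.}
\end{equation}
Here $A$ is an arbitrary C*-algebra and the tensor products are minimal.
In particular, $D \otimes \OO_2$ is not stably isomorphic to its
opposite. To our knowledge, no simple separable $\OO_2$-absorbing example
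was known, exact or not.

Connes found factors which are not anti-isomorphic to themselves
\cite{Co1, Co2}, and Phillips used one of them to obtain a simple
separable C*-algebra with the same property~\cite{Ph}. Phillips and
Viola gave an exact example with the K-theory of the $3^\infty$~UHF
algebra~\cite{PV1}, and later many others which satisfy the Universal
Coefficient Theorem (UCT)~\cite{PV2}. These C*-algebraic proofs pass to
the weak closure in the representation coming from a tracial state, so
they say nothing about traceless algebras. Farah and Hirshberg obtained
nonseparable nuclear examples from Jensen's diamond principle~\cite{FH}.

The closest work is in two recent papers of Moradi. In~\cite{Mo2} he
constructs a simple unital AH~algebra not stably isomorphic to its
opposite. As noted there, it becomes isomorphic to its opposite after
tensoring with any infinite dimensional UHF algebra or
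with~$\OO_\infty$. In~\cite{Mo1} he constructs exact examples, among them
purely infinite ones with arbitrary K-theory and one with the Elliott
invariant of the Jiang-Su algebra~$Z$. They stay distinct from their
opposites after tensoring with UHF algebras and with~$\OO_\infty$. The
obstruction consists of rational characteristic classes of a bundle of
C*-algebras, and these are lost on tensoring with~$\OO_2$.

Our algebra $D$ also has the Elliott invariant of~$Z$. It is $Z$-stable
and quasidiagonal, it has a unique tracial state, and the unital map
$\C \to D$ is a KK-equivalence. So~(\ref{Eq:Main}) extends Theorems A
and~C of~\cite{Mo1} to all nuclear tensor factors. It gives an example
with the invariant of any given unital classifiable C*-algebra. The
tensor product of $D$ with the $3^\infty$~UHF algebra has all the
properties listed in the abstract of~\cite{PV1}, and has tracial rank
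zero as well.

Nuclearity of $F$ in~(\ref{Eq:Main}) cannot be weakened to exactness, as
one sees by taking $A = D^{\op}$ and $F = D$. Nevertheless, it can be
dropped if $D$ may depend on the other factor. We construct a family
$(D_\theta)_{\theta \in \T^3}$ and prove that, for \emph{every} nonzero
separable C*-algebra~$A$, the algebra $D_\theta \otimes A$ is not stably
isomorphic to its opposite for almost all~$\theta$. The algebra $D$ is a
generic member of this family. We do not identify a specific good value
of~$\theta$. Nor do we decide whether there is a simple separable example
which is both nuclear and $Z$-stable; a unital one would violate the UCT.

The proof uses a fixed C*-algebra $C$ with three automorphisms which
commute modulo inner automorphisms. They may become inner on an ideal of
$A \omax C$. If so, the commutators of the implementing unitaries
can produce three scalars. The resulting subset $\Omega(A) \subseteq \T^3$
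is unchanged when $A$ is tensored with a nuclear algebra. For a twisted
group algebra $P_\theta$ of a suitable hyperbolic group, property~(T)
shows that $\theta \in \Omega(P_\theta)$. We cannot compute
$\Omega(P_\theta)$, but we can control how it varies with~$\theta$. This
suffices to show that $\theta \notin \Omega(P_\theta^{\op})$ for almost
all~$\theta$.

Several ingredients are borrowed. The comparison of maximal and minimal
tensor products by means of a Kazhdan projection goes back to
Skandalis~\cite{Sk}, and was applied to opposite algebras in~\cite{Mo1}.
The passage to a simple algebra is a variant of constructions in
\cite{Da}, \cite{MA}, and~\cite{Mo1}. The fact that $-1$ is not the
exterior square of a real $3 \times 3$ matrix also supplies the
contradiction in~\cite{Mo2}, in a cohomological setting. Arguments
playing separability against property~(T) are familiar for von Neumann
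algebras; see \cite{Oz} and, for families of cocycles, \cite{NPS}. The
scalars above are Mackey obstructions, and their role resembles that of
the obstruction in~\cite{Co2}. The new ingredients are the
invariant~$\Omega$ and the estimate for it in
Proposition~\ref{P:Upper}.

Section~\ref{Sec:2} collects facts about tensor products, and
Section~\ref{Sec:3} introduces the obstruction. The algebras $P_\theta$
and $D_\theta$ are constructed in Section~\ref{Sec:4}. The main result is
Theorem~\ref{T:Main}, in Section~\ref{Sec:5}. In Section~\ref{Sec:6} we
compute K-theory and describe the resulting examples.
Section~\ref{Sec:7} lists some remaining questions.

\section{Definitions}\label{Sec:2}

Ideals are closed and two sided, $\otimes$ is the minimal tensor product,
and $\K$ is the algebra of compact operators. We call $A$ and $B$
\emph{stably isomorphic} if $A \otimes \K \cong B \otimes \K$. We write
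$M(A)$ for the multiplier algebra, and $[u, w] = u w u^* w^*$ for
unitaries $u$ and~$w$. An extension is \emph{semisplit} if its quotient
map has a completely positive contractive right inverse.

We use the following known results.

\begin{lemma}\label{L:Known}
\begin{enumerate}
\item\label{K:Slice}
Every nonzero ideal of $A \otimes B$ contains $I \otimes L$ for some
nonzero ideals $I \subseteq A$ and $L \subseteq B$.
\item\label{K:Ideals}
If $B$ is simple and exact, every ideal of $A \otimes B$ has the form
$I \otimes B$.
\item\label{K:Semi}
A semisplit extension remains exact after taking the minimal tensor
product with any C*-algebra.
\item\label{K:Exact}
Exactness passes to subalgebras, minimal tensor products, direct limits,
and semisplit extensions.
\item\label{K:QD}
If $P$ is separable, there are completely positive contractions from
$P \otimes \Co$ to matrix algebras $M_{k(n)}$ which are asymptotically
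multiplicative and asymptotically isometric.
\item\label{K:Cone}
For every~$d$, the algebra $M_d \otimes \Co$ embeds in~$Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(\ref{K:Slice}) follows from Kirchberg's slice lemma (Lemma~4.1.9
of~\cite{Ro1}). For~(\ref{K:Ideals}) see Corollary~9.4.6 of~\cite{BrOz},
for~(\ref{K:Semi}) see~\cite{EH}, and for~(\ref{K:Exact}) see Section~7
of~\cite{Ki}. Part~(\ref{K:QD}) is quasidiagonality of cones~\cite{Vo}.
For~(\ref{K:Cone}), the cone is a subalgebra of the prime dimension drop
algebra $Z_{d, d+1}$, which embeds in~$Z$; see \cite{JS} and Section~2
of~\cite{Ro2}.
\end{proof}

For the rest of this section, $C$ is a fixed unital C*-algebra. It will
be specified in Notation~\ref{N:C}. The following is a relative version
of the ideal used in~\cite{Mo1}, which is the case $A = \C$.

\begin{definition}\label{D:J}
For C*-algebras $P$ and~$A$, let $J_A(P)$ be the kernel of the canonical
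surjection
\[
(P \otimes A) \omax C \longrightarrow P \otimes (A \omax C).
\]
\end{definition}

A completely positive contraction $\varphi \colon P \to P'$ induces
compatible contractions on both tensor products. It therefore induces a
contraction $J_A(\varphi) \colon J_A(P) \to J_A(P')$. This assignment
respects composition and sums, and takes homomorphisms to homomorphisms.

\begin{lemma}\label{L:J}
Let $A$ be a C*-algebra.
\begin{enumerate}
\item\label{J:Nuc}
If $E$ is nuclear, then $J_A(P \otimes E) \cong J_A(P) \otimes E$,
naturally in $P$ and~$E$. In particular, $J_A(E) = 0$.
\item\label{J:Ext}
The functor $J_A$ takes semisplit extensions to short exact sequences.
\item\label{J:Lim}
Let $D = \varinjlim D_n$, and suppose that each connecting map has a
completely positive contractive left inverse. Then
$J_A(D) = \varinjlim J_A(D_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(\ref{J:Nuc}), nuclearity of $E$ and associativity of $\omax$
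identify the surjection defining $J_A(P \otimes E)$ with the tensor
product of $\id_E$ and the surjection defining $J_A(P)$. Since $E$ is
exact, its kernel is $J_A(P) \otimes E$. Also $J_A(\C) = 0$.

For~(\ref{J:Ext}), both tensor products in Definition~\ref{D:J} take
semisplit extensions in the variable $P$ to short exact sequences. This
follows from Lemma~\ref{L:Known}(\ref{K:Semi}) and exactness
of~$\omax$. Now apply the snake lemma.

For~(\ref{J:Lim}), let $\iota_n \colon D_n \to D$ be the canonical maps.
Composing the left inverses gives completely positive contractions
$\kappa_n \colon D \to D_n$ with
\begin{equation}\label{Eq:Retr}
\kappa_n \circ \iota_n = \id_{D_n}
\qquad \text{and} \qquad
\iota_n \circ \kappa_n \to \id_D \ \text{pointwise}.
\end{equation}
So $J_A(\iota_n)$ is injective, and
$J_A(\iota_n) (J_A(\kappa_n)(x)) \to x$ for all $x \in J_A(D)$.
\end{proof}

\section{An obstruction which is unchanged by tensor products}\label{Sec:3}

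Throughout, elements of $\T^3$ are written
$\eta = (\eta_{12}, \eta_{13}, \eta_{23})$, and the group operation is
written multiplicatively.

\begin{definition}\label{D:Ob}
A \emph{system} is a C*-algebra $Y$ together with automorphisms
$\alpha_1, \alpha_2, \alpha_3$ and unitaries $v_{jk} \in M(Y)$ for
$1 \leq j < k \leq 3$. A nonzero ideal $I \subseteq Y$ is a
\emph{witness} for $\eta \in \T^3$ if there are unitaries
$u_1, u_2, u_3 \in M(I)$ such that:
\begin{enumerate}
\item
$\alpha_j(x) = u_j x u_j^*$ for all $x \in I$ and all~$j$.
\item
$v_{jk} = \eta_{jk} [u_j, u_k]$ in $M(I)$ for $j < k$.
\end{enumerate}
We let $\Ob(Y)$ be the set of all $\eta$ which have a witness.
\end{definition}

A nonzero ideal contained in a witness for $\eta$ is again a witness
for~$\eta$. If $L$ is an ideal with $\alpha_j(L) = L$ for all~$j$, we
call $L$ invariant; then $L$ and $Y / L$ are systems. For any
C*-algebra~$E$, we make $Y \otimes E$ a system using
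$\alpha_j \otimes \id_E$ and $v_{jk} \otimes 1$.

\begin{lemma}\label{L:Ob}
Let $Y$ be a system.
\begin{enumerate}
\item\label{O:Count}
If $Y$ is separable, then $\Ob(Y)$ is countable.
\item\label{O:Ext}
If $L$ is an invariant ideal, then
$\Ob(L) \subseteq \Ob(Y) \subseteq \Ob(L) \cup \Ob(Y / L)$.
\item\label{O:Tens}
If $E$ is any nonzero C*-algebra, then $\Ob(Y \otimes E) = \Ob(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a given ideal~$I$, the unitaries $u_j$ are unique up to central
unitaries of $M(I)$, and these cancel in the commutators. So witnesses
for different elements of $\T^3$ have zero intersection. A family of
mutually orthogonal nonzero ideals in a separable C*-algebra is
countable. This proves~(\ref{O:Count}).

The first inclusion in~(\ref{O:Ext}) is clear. For the second, let
$I \subseteq Y$ be a witness for~$\eta$. If $I \cap L \neq 0$, this ideal
is a witness in~$L$. Otherwise, $I$ maps isomorphically onto a witness
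in~$Y / L$.

For~(\ref{O:Tens}), if $I$ is a witness in~$Y$, then $I \otimes E$, with
the unitaries $u_j \otimes 1$, is one in $Y \otimes E$. Conversely, let
$\eta \in \Ob(Y \otimes E)$. By Lemma~\ref{L:Known}(\ref{K:Slice}), it
has a witness of the form $I \otimes L$. Let $u_j \in M(I \otimes L)$ be
the corresponding unitaries. Slice maps show that $\alpha_j(I) = I$.
Represent $I$ faithfully and nondegenerately on a Hilbert space~$H$, let
$\rho$ be an irreducible representation of~$L$, and extend
$\id \otimes \rho$ to $M(I \otimes L)$. The automorphism $\Ad(u_j)$ of
$M(I \otimes L)$ extends $\alpha_j \otimes \id$, so it fixes
$1 \otimes L$. Since $\rho$ is irreducible, it follows that
$(\id \otimes \rho)(u_j) = w_j \otimes 1$ for a unitary $w_j$ on~$H$.
For $x \in I$ and $y \in L$, the operators $w_j x \otimes \rho(y)$ and
$x w_j \otimes \rho(y)$ are in $I \otimes \rho(L)$. Slicing gives
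$w_j x, \, x w_j \in I$. Thus $w_j \in M(I)$. Applying
$\id \otimes \rho$ to the relations for the $u_j$ shows that $I$, with
the unitaries~$w_j$, is a witness for~$\eta$.
\end{proof}

\section{The construction of the C*-algebras $P_\theta$ and $D_\theta$}
\label{Sec:4}

We first define twisted group algebras~$P_\theta$, which carry the
asymmetry. We then build $D_\theta$ from $P_\theta$ as a direct limit, in
order to control its K-theory and traces.

\begin{lemma}[Ollivier--Wise, Belegradek--Osin]\label{L:G}
There are a torsion free hyperbolic group $G$ and a surjective
homomorphism $q \colon G \to \Z^3$ whose kernel $N$ is infinite and has
property~(T).
\end{lemma}

\begin{proof}
By Corollary~1.2 of~\cite{BO}, given a nonelementary torsion free
hyperbolic group~$H$, every finitely presented group is the quotient of a
torsion free hyperbolic group by a normal subgroup which is a homomorphic
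image of~$H$. (See also~\cite{OW}.) Apply this to~$\Z^3$, taking for $H$
a torsion free cocompact lattice in $\mathrm{Sp}(2, 1)$. Then $N$ has
property~(T). It is nontrivial because $\Z^3$ is not hyperbolic, and so
it is infinite.
\end{proof}

\begin{notation}\label{N:C}
Fix $G$, $q$, and $N$ as in Lemma~\ref{L:G}. Choose
$g_1, g_2, g_3 \in G$ which $q$ sends to the standard basis of~$\Z^3$.
Set $n_{jk} = g_j g_k g_j^{-1} g_k^{-1} \in N$. Let
$C = C^*_{\mathrm{r}}(N)$, with standard unitaries $c_n$ for $n \in N$.
For any C*-algebra~$A$, we make $A \omax C$ a system by setting
\[
\alpha_j(a \otimes c_n) = a \otimes c_{g_j n g_j^{-1}}
\qquad \text{and} \qquad
v_{jk} = 1 \otimes c_{n_{jk}}.
\]
Then
\begin{equation}\label{Eq:Comm}
\alpha_j \circ \alpha_k \circ \alpha_j^{-1} \circ \alpha_k^{-1}
 = \Ad(v_{jk}).
\end{equation}
We define $\Omega(A) = \Ob(A \omax C)$.
\end{notation}

The set $\Omega(A)$ depends only on the isomorphism class of~$A$. If $F$
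is nuclear, the systems $(A \otimes F) \omax C$ and
$(A \omax C) \otimes F$ are isomorphic. So
Lemma~\ref{L:Ob}(\ref{O:Tens}) gives
\begin{equation}\label{Eq:Nuc}
\Omega(A \otimes F) = \Omega(A)
\quad \text{for every nonzero nuclear $F$.}
\end{equation}
The ideals $J_A(P)$ are invariant. All the maps in Lemma~\ref{L:J} are
the identity on the tensor factor~$C$, so they respect the structure of a
system.

\begin{definition}\label{D:P}
For $\theta \in \T^3$, define a bicharacter on $\Z^3$ by
\[
\sigma_\theta(l, m) = \prod_{j < k} \theta_{jk}^{\, l_j m_k}.
\]
For $g \in G$, define a unitary $\lambda_\theta(g)$ on $l^2(G)$ by
$\lambda_\theta(g) \delta_h = \sigma_\theta(q(g), q(h)) \delta_{gh}$. Let
$P_\theta$ be the C*-algebra generated by these unitaries.
\end{definition}

We have
$\lambda_\theta(g) \lambda_\theta(h)
 = \sigma_\theta(q(g), q(h)) \lambda_\theta(gh)$,
and the scalar is $1$ if $g$ or $h$ is in~$N$. The vector $\delta_1$ is a
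cyclic trace vector for~$P_\theta$. For the identity element $1$
of~$\T^3$, we get $P_1 = C^*_{\mathrm{r}}(G)$.

\begin{lemma}\label{L:P}
Let $\theta, \zeta \in \T^3$. For $l \in \Z^3$, define a unitary
$U_\zeta(l)$ on $l^2(\Z^3)$ by
$U_\zeta(l) \delta_m = \sigma_\zeta(l, m) \delta_{l + m}$.
\begin{enumerate}
\item\label{P:Fell}
The assignment
$\lambda_{\theta \zeta}(g) \mapsto
 \lambda_\theta(g) \otimes U_\zeta(q(g))$
extends to an injective homomorphism on $P_{\theta \zeta}$.
\item\label{P:Op}
$P_\theta$ is exact, and $P_\theta^{\op} \cong P_{\overline{\theta}}$.
\item\label{P:Av}
If $g \in G \setminus \{1\}$, then $0$ is in the closed convex hull of
$\{ \lambda_\theta(n g n^{-1}) \colon n \in N \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unitary
$\delta_h \otimes \xi \mapsto \delta_h \otimes U_\zeta(q(h)) \xi$
conjugates $\lambda_{\theta \zeta}(g) \otimes 1$ to
$\lambda_\theta(g) \otimes U_\zeta(q(g))$. This proves~(\ref{P:Fell}). In
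particular, $P_\theta$ embeds in the tensor product of
$C^*_{\mathrm{r}}(G)$ and a noncommutative torus. Hyperbolic groups are
exact (Section~5.3 of~\cite{BrOz}), so $P_\theta$ is exact. Transposition
in the basis $(\delta_h)_{h \in G}$ sends $\lambda_\theta(g)$ to
$\lambda_{\overline{\theta}}(g)^*$, which completes the proof
of~(\ref{P:Op}).

For~(\ref{P:Av}), the centralizer of $g$ is cyclic and $N$ is not. So
some $h \in N$ does not commute with~$g$. Since $G$ is torsion free and
hyperbolic, $g$ and $h$ act on $\partial G$ with north-south dynamics and
have no common fixed point. Moreover, no nontrivial power of $g$ takes a
fixed point of $h$ to a fixed point of~$h$. Hence the two fixed points of
$h$ have a neighborhood $W$ with $g^l W \cap W = \varnothing$ for all
$l \neq 0$. A sufficiently high power $n$ of $h$ satisfies
$n^l (\partial G \setminus W) \subseteq W$ for all $l \neq 0$. By the
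ping-pong lemma, $g$ and $n$ freely generate a free group. So do the
elements $n^l g n^{-l}$ for $l \geq 1$. Comparing absolute values of
matrix entries, and then using Haagerup's inequality~\cite{Ha}, we get
\[
\Big\| \frac{1}{m} \sum_{l = 1}^m \lambda_\theta(n^l g n^{-l}) \Big\|
 \leq \Big\| \frac{1}{m} \sum_{l = 1}^m \lambda_1(n^l g n^{-l}) \Big\|
 \leq \frac{2}{\sqrt{m}}. \qedhere
\]
\end{proof}

The next construction applies to any nonzero separable exact
C*-algebra~$P$.

\begin{notation}\label{N:R}
Choose maps for $P$ as in Lemma~\ref{L:Known}(\ref{K:QD}). They give an
embedding of $P \otimes \Co$ in
$\prod_n M_{k(n)} / \bigoplus_n M_{k(n)}$. Let $R$ be the inverse image
of its range in $\prod_n M_{k(n)}$. There is a semisplit extension
\begin{equation}\label{Eq:R}
0 \longrightarrow \bigoplus_n M_{k(n)} \longrightarrow R
 \longrightarrow P \otimes \Co \longrightarrow 0,
\end{equation}
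so $R$ is separable and exact. Let $\pi_n \colon R \to M_{d(n)}$ be the
direct sum of the first $n$ coordinate representations. Thus
$d(n) \geq n$. Set $Q = R \otimes \Co$, and let $\Qt$ be its unitization.

Choose an embedding of $M_{d(n) + 1} \otimes \Co$ in~$Z$. Its
restrictions to the two diagonal blocks are embeddings
\[
\varepsilon_n' \colon \Co \to Z
\qquad \text{and} \qquad
\varepsilon_n'' \colon M_{d(n)} \otimes \Co \to Z
\]
with orthogonal ranges. The tracial state $\tau_Z$ of $Z$ satisfies
\begin{equation}\label{Eq:Small}
\| \tau_Z \circ \varepsilon_n' \| \leq \frac{1}{n + 1}.
\end{equation}
Define an injective homomorphism $\mu \colon \Co \to \Co \otimes \Co$ by
$\mu(f)(s, t) = f(s t)$. Set
$\mu_n = (\id \otimes \varepsilon_n') \circ \mu
 \colon \Co \to \Co \otimes Z$.
\end{notation}

\begin{definition}\label{D:D}
Define homomorphisms $\psi_n', \psi_n'' \colon Q \to \Qt \otimes Z$ by
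\[
\psi_n' = \id_R \otimes \mu_n
\qquad \text{and} \qquad
\psi_n''(a) = 1 \otimes \varepsilon_n'' \big( (\pi_n \otimes \id)(a) \big).
\]
Their ranges are orthogonal, so their sum extends to a unital
homomorphism $\psi_n \colon \Qt \to \Qt \otimes Z$. For $n \geq 1$, set
\[
D_n = \Qt \otimes Z^{\otimes n}
\qquad \text{and} \qquad
\varphi_n = \psi_n \otimes \id_{Z^{\otimes n}} \colon D_n \to D_{n + 1}.
\]
We call $\varinjlim (D_n, \varphi_n)$ a \emph{simple model} of~$P$. For
each $\theta \in \T^3$, fix a simple model $D_\theta$ of~$P_\theta$.
\end{definition}

\begin{remark}\label{R:Model}
Matrix algebras and $Z$ are isomorphic to their opposites. Taking
opposites of all the data above therefore shows that the opposite of a
simple model of $P$ is a simple model of~$P^{\op}$.

Choose a state $\omega_n$ on $Z$ with
$\omega_n(\varepsilon_n'(f)) = f(1)$ for $f \in \Co$. By orthogonality,
$\omega_n \circ \varepsilon_n'' = 0$. Hence
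$(\id \otimes \omega_n) \circ \psi_n = \id_{\Qt}$. In particular,
$\varphi_n$ has a unital completely positive left inverse.
\end{remark}

\begin{proposition}\label{P:Simple}
A simple model $D$ of $P$ is simple, separable, unital, exact,
quasidiagonal, and $Z$-stable, and it has a unique tracial state.
\end{proposition}

\begin{proof}
Each $D_n$ is separable, unital, exact, and $Z$-stable. It is
quasidiagonal because $\Qt$ is residually finite dimensional and $Z$ is
quasidiagonal. These properties pass to direct limits with injective
unital maps. (For $Z$-stability, see Corollary~3.4 of~\cite{TW}.)

Let $L$ be a nonzero ideal of~$D$. By
Lemma~\ref{L:Known}(\ref{K:Ideals}), we have
$L \cap D_n = L_n \otimes Z^{\otimes n}$ for ideals $L_n \subseteq \Qt$.
If $a \in L_n$, then $\psi_n(a) \in L_{n + 1} \otimes Z$, and applying
$\id \otimes \omega_n$ gives $a \in L_{n + 1}$. Some $L_n$ is nonzero,
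and $Q$ is an essential ideal of~$\Qt$. So there is a nonzero positive
element $a \in Q$ which is in $L_n$ for all large~$n$. For large $n$ we
also have $(\pi_n \otimes \id)(a) \neq 0$. Since
$0 \leq \psi_n''(a) \leq \psi_n(a)$, the ideal $L_{n + 1} \otimes Z$ then
contains a nonzero element of $1 \otimes Z$. So $1 \in L_{n + 1}$ and
$L = D$.

The tracial states on $D_n$ are the states
$\tau \otimes \tau_Z^{\otimes n}$, with $\tau$ a tracial state on~$\Qt$.
They form a nonempty compact set, so $D$ has a tracial state. Given two
tracial states on~$D$, write the restriction of their difference to $D_n$
as $\nu_n \otimes \tau_Z^{\otimes n}$. Then $\nu_n(1) = 0$ and
$\| \nu_n \| \leq 2$ for all~$n$. In particular,
$\nu_{n + 1} \otimes \tau_Z$ vanishes on the range of~$\psi_n''$. Thus
$\nu_n |_Q = (\nu_{n + 1} \otimes \tau_Z) \circ \psi_n'$, and
(\ref{Eq:Small}) gives
$\| \nu_n |_Q \| \leq \frac{1}{2} \| \nu_{n + 1} |_Q \|$. Iterating, we
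get $\nu_n = 0$ for all~$n$.
\end{proof}

\begin{proposition}\label{P:Transfer}
Let $D$ be a simple model of~$P$, and let $A$ be a C*-algebra. Then
\[
\Ob(J_A(P)) \subseteq \Omega(D \otimes A)
 \subseteq \Omega(P \otimes A) \cup \Omega(A).
\]
\end{proposition}

\begin{proof}
Apply parts (\ref{J:Nuc}) and~(\ref{J:Ext}) of Lemma~\ref{L:J}
to~(\ref{Eq:R}), and to the split extension with ideal
$Q \otimes Z^{\otimes n} \subseteq D_n$ and quotient $Z^{\otimes n}$. We
get
\[
J_A(R) \cong J_A(P) \otimes \Co
\]
and
\[
J_A(D_n) = J_A(Q \otimes Z^{\otimes n})
 \cong J_A(R) \otimes \Co \otimes Z^{\otimes n}.
\]
On $Q \otimes Z^{\otimes n}$, the map $\varphi_n$ is the sum of
$\psi_n' \otimes \id$ and $\psi_n'' \otimes \id$. The second summand
factors through the nuclear algebra $Z^{\otimes (n + 1)}$, so it induces
zero on~$J_A$. Hence
$J_A(\varphi_n) = \id_{J_A(R)} \otimes \mu_n \otimes \id$. The maps
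$\mu_n$ are injective, so Lemma~\ref{L:J}(\ref{J:Lim}) and
Remark~\ref{R:Model} give an isomorphism of systems
$J_A(D) \cong J_A(P) \otimes E$, in which
\[
E = \Co \otimes
 \varinjlim \big( \Co \otimes Z^{\otimes n}, \, \mu_n \otimes \id \big)
 \neq 0.
\]
By Lemma~\ref{L:Ob}, we have
$\Ob(J_A(D)) = \Ob(J_A(P)) \subseteq \Omega(P \otimes A)$. The quotient
of $(D \otimes A) \omax C$ by $J_A(D)$ is $D \otimes (A \omax C)$, and
$\Ob(D \otimes (A \omax C)) = \Omega(A)$ by
Lemma~\ref{L:Ob}(\ref{O:Tens}). Both inclusions now follow from
Lemma~\ref{L:Ob}(\ref{O:Ext}).
\end{proof}

\section{Tensor products with $D_\theta$ are not anti-isomorphic
to themselves}\label{Sec:5}

We first show that the invariant detects~$\theta$. The description of the
ideal $I$ in the following proof is a twisted and relative form of
Lemma~1.3 of~\cite{Mo1}.

\begin{proposition}\label{P:Lower}
Let $\theta \in \T^3$, and let $A$ be a nonzero C*-algebra. Then
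$\theta \in \Ob(J_A(P_\theta))$. Consequently $\theta$ is in both
$\Omega(P_\theta \otimes A)$ and $\Omega(D_\theta \otimes A)$.
\end{proposition}

\begin{proof}
Set $Y = (P_\theta \otimes A) \omax C$ and $\lambda = \lambda_\theta$.
Regard $P_\theta$, $A$, and $C$ as commuting subalgebras of $M(Y)$. The
formula $s(n) = \lambda(n) c_n$ defines a unitary representation of $N$
in $M(Y)$. By property~(T), the full group algebra $C^*(N)$ contains the
Kazhdan projection, which acts in each representation as the projection
onto the invariant vectors. (See Chapter~17 of~\cite{BrOz}.) Let
$p \in M(Y)$ be its image under~$s$. Then $s(n) p = p s(n) = p$, and $p$
commutes with~$A$. Let $I$ be the closed linear span of $Y p Y$. We will
show that $I$ is a witness for~$\theta$.

Represent $P_\theta \otimes (A \omax C)$ faithfully and nondegenerately
on a space of the form $l^2(G) \otimes H'$. There $s$ becomes a multiple
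of the regular representation of the infinite group~$N$, so it has no
nonzero invariant vectors. Therefore $I \subseteq J_A(P_\theta)$.

The automorphism $\Ad(\lambda(g_j)) \circ \alpha_j$ sends $s(n)$ to
$s(g_j n g_j^{-1})$, so it fixes~$p$. Therefore $\alpha_j(I) = I$.

For $g \in G$ and $n \in N$, we have
\[
p \lambda(g) p = p s(n) \lambda(g) s(n)^* p = p \lambda(n g n^{-1}) p.
\]
By Lemma~\ref{L:P}(\ref{P:Av}), it follows that $p \lambda(g) p = 0$ for
$g \neq 1$. Since $c_n p = \lambda(n^{-1}) p$, we conclude that
$p Y p = p A$.

For $g \in G$, define a unitary $r(g)$ on $l^2(G)$ by
$r(g) x \delta_1 = x \lambda(g)^* \delta_1$ for $x \in P_\theta$. These
unitaries commute with $P_\theta$ and satisfy
$r(g) r(h) = \overline{\sigma_\theta(q(g), q(h))} \, r(g h)$. Thus, for
$n \in N$ and $j < k$,
\begin{equation}\label{Eq:Right}
r(g) r(n) r(g)^* = r(g n g^{-1})
\qquad \text{and} \qquad
r(n_{jk}) = \theta_{jk} [r(g_j), r(g_k)].
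\end{equation}
Also $r(n) \delta_h = \delta_{h n^{-1}}$, so $r |_N$ extends to a
representation of~$C$. Represent $A$ faithfully and nondegenerately
on~$H$. We obtain a representation $\pi$ of $Y$ on $l^2(G) \otimes H$
with
\[
\pi(x \otimes a \otimes c_n) = x \, r(n) \otimes a.
\]
We have $\pi(p) = e \otimes 1$ for a projection $e$ which
fixes~$\delta_1$. For $g \neq 1$ we get
$e \delta_g = e \lambda(g) e \delta_1 = 0$. So $e$ is the projection onto
$\C \delta_1$, and $\pi(I) = \K(l^2(G)) \otimes A$. Moreover, $\pi$ is
injective on the full corner $p Y p = p A$ of~$I$, hence on~$I$.

Let $u_j \in M(I)$ correspond to the multiplier $r(g_j) \otimes 1$ of
$\pi(I)$. By~(\ref{Eq:Right}), these unitaries satisfy the conditions of
Definition~\ref{D:Ob} with $\eta = \theta$. The last assertion follows
from Lemma~\ref{L:Ob}(\ref{O:Ext}) and Proposition~\ref{P:Transfer}.
\end{proof}

We next bound $\Omega(P_\theta \otimes B)$ from above. The idea is to
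represent the relevant algebras, for all values of~$\theta$, on a single
countable family of Hilbert spaces.

\begin{notation}\label{N:Graded}
Fix a nonzero separable C*-algebra~$B$, and set
$Y_\theta = (P_\theta \otimes B) \omax C$. The compact dual group
$\Gamma$ of $\Z^3$ acts on $Y_\theta$ by
\[
\beta_\chi(\lambda_\theta(g) \otimes b \otimes c)
 = \chi(q(g)) \, \lambda_\theta(g) \otimes b \otimes c.
\]
This action commutes with the automorphisms~$\alpha_j$.

Let $H = \bigoplus_{m \in \Z^3} H_m$ be a graded Hilbert space. For
$\chi \in \Gamma$, let $V(\chi)$ be the unitary which is multiplication
by $\chi(m)$ on~$H_m$. An operator $t$ has \emph{degree}~$l$ if
$t H_m \subseteq H_{l + m}$ for all~$m$. Equivalently,
\begin{equation}\label{Eq:Deg}
V(\chi) t = \chi(l) \, t V(\chi) \quad \text{for all $\chi \in \Gamma$.}
\end{equation}
A nondegenerate representation $\pi$ of $Y_\theta$ on $H$ is
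\emph{graded} if $(\pi, V)$ is covariant for~$\beta$. It is \emph{graded
irreducible} if, in addition, every operator of degree zero which
commutes with $\pi(Y_\theta)$ is a scalar.
\end{notation}

\begin{lemma}\label{L:Deform}
Let $\pi$ be a graded representation of $Y_\theta$ on~$H$, and let
$\zeta \in \T^3$. There is a graded representation $\pi^\zeta$ of
$Y_{\theta \zeta}$ on $H$ such that
\[
\pi^\zeta(\lambda_{\theta \zeta}(g) \otimes b \otimes c)
 = \pi(\lambda_\theta(g) \otimes b \otimes c) \,
   V \big( \sigma_\zeta(q(g), \cdot) \big).
\]
If $\pi$ is graded irreducible, so is~$\pi^\zeta$. If $\pi$ is faithful,
so is~$\pi^\zeta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:P}(\ref{P:Fell}), there is a representation of
$P_{\theta \zeta} \otimes B$ on $H \otimes l^2(\Z^3)$ given by
\[
\lambda_{\theta \zeta}(g) \otimes b \mapsto
 \pi(\lambda_\theta(g) \otimes b \otimes 1) \otimes U_\zeta(q(g)).
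\]
It commutes with the representation of $C$ on the first factor, so we get
a representation of $Y_{\theta \zeta}$. Its restriction to the reducing
subspace $\bigoplus_m H_m \otimes \delta_m \cong H$ is~$\pi^\zeta$. An
operator of degree zero commutes with all $V(\chi)$. So it commutes with
the range of $\pi^\zeta$ exactly when it commutes with the range
of~$\pi$.

Suppose that $\pi$ is faithful. Let $x \in Y_{\theta \zeta}$ be a finite
sum of elements $\lambda_{\theta \zeta}(n) \otimes b \otimes c$ with
$n \in N$, and let $x_0$ be the corresponding sum in~$Y_\theta$. Choose a
faithful graded representation $\rho$ of $Y_{\theta \zeta}$, for example
a regular covariant representation. Then
\[
\| x \| = \| \rho(x) \| = \| \rho^{\overline{\zeta}}(x_0) \|
 \leq \| x_0 \| = \| \pi(x_0) \| = \| \pi^\zeta(x) \|.
\]
Such elements $x$ are dense in the fixed point algebra of~$\beta$, so
$\pi^\zeta$ is faithful on that algebra. The kernel of $\pi^\zeta$ is
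$\beta$-invariant. Averaging its positive elements over $\Gamma$ shows
that it is zero.
\end{proof}

For $h = (h_1, h_2, h_3) \in (\Z^3)^3$ and $\theta \in \T^3$, define
$h^* \theta \in \T^3$ by
\[
(h^* \theta)_{jk}
 = \sigma_\theta(h_j, h_k) \, \overline{\sigma_\theta(h_k, h_j)}.
\]

\begin{proposition}\label{P:Upper}
Let $B$ be a nonzero separable C*-algebra. There is a countable set
$S \subseteq \T^3$ such that, for every $\theta \in \T^3$,
\[
\Omega(P_\theta \otimes B) \subseteq
 \big\{ s \cdot h^* \theta \colon s \in S, \ h \in (\Z^3)^3 \big\}.
\]
\end{proposition}

\begin{proof}
The crossed product $Y_1 \rtimes_\beta \Gamma$ is separable, so it has a
countable separating family of irreducible representations. These give
graded irreducible representations $\rho_1, \rho_2, \ldots$ of $Y_1$
whose direct sum is faithful.

Let $S$ be the set of all $s \in \T^3$ for which there are an index~$i$,
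a triple $h \in (\Z^3)^3$, and unitaries $w_j$ of degree $h_j$ on the
space of~$\rho_i$, such that
\begin{equation}\label{Eq:S}
\Ad(w_j) \circ \rho_i = \rho_i \circ \alpha_j
\qquad \text{and} \qquad
\rho_i(v_{jk}) = s_{jk} [w_j, w_k].
\end{equation}
Given $i$ and~$h$, graded irreducibility shows that each $w_j$ is unique
up to a scalar. So $i$ and $h$ determine~$s$, and $S$ is countable.

Now let $\eta \in \Ob(Y_\theta)$, with witness $I$ and unitaries
$u_j \in M(I)$. By Lemma~\ref{L:Deform}, there is $i$ such that the
graded irreducible representation $\pi = \rho_i^\theta$ does not vanish
on~$I$. Let $H$ be its Hilbert space, and set
$\mathcal{M} = \pi(Y_\theta)''$. The projection $z$ onto
$\overline{\pi(I) H}$ is a nonzero central projection in~$\mathcal{M}$,
and $\pi |_I$ extends to a unital homomorphism $M(I) \to \mathcal{M} z$.
Let $\widetilde{u}_j$ be the image of~$u_j$. Then $t = \widetilde{u}_j$
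satisfies
\begin{equation}\label{Eq:Int}
t \in \mathcal{M}
\qquad \text{and} \qquad
t \pi(y) = \pi(\alpha_j(y)) t \quad \text{for all $y \in Y_\theta$.}
\end{equation}

We first replace $\widetilde{u}_j$ with a homogeneous unitary. The
solutions of~(\ref{Eq:Int}) form a weakly closed subspace. It is
invariant under each $\Ad(V(\chi))$, because $\alpha_j$ commutes
with~$\beta$. So it contains the Fourier coefficients
\[
\int_\Gamma \overline{\chi(m)} \, V(\chi) \widetilde{u}_j V(\chi)^*
 \, d \chi
\]
for $m \in \Z^3$, and these are not all zero. Thus there is a nonzero
solution $t_j$ of some degree~$h_j$. The operators $t_j^* t_j$ and
$t_j t_j^*$ have degree zero and commute with $\pi(Y_\theta)$, so they
are scalars. After rescaling, $t_j$ is unitary.

The element $t_j^* \widetilde{u}_j$ is in $\mathcal{M}$ and commutes with
$\pi(Y_\theta)$. So it is a central unitary of $\mathcal{M} z$. Hence
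\[
\pi(v_{jk}) z = \eta_{jk} [\widetilde{u}_j, \widetilde{u}_k]
 = \eta_{jk} [t_j, t_k] z.
\]
On the other hand, $\pi(v_{jk}) [t_j, t_k]^*$ has degree zero, and it
commutes with $\pi(Y_\theta)$ by~(\ref{Eq:Comm}). So it is a scalar.
Since $z \neq 0$, and since $\pi$ and $\rho_i$ agree on~$C$, we get
\begin{equation}\label{Eq:Eta}
\rho_i(v_{jk}) = \eta_{jk} [t_j, t_k].
\end{equation}

We now undo the deformation. Let $y = \lambda_1(g) \otimes b \otimes c$,
and set $m = q(g)$. By~(\ref{Eq:Int}) and the definition
of~$\rho_i^\theta$,
\[
t_j \, \rho_i(y) \, V(\sigma_\theta(m, \cdot)) \, t_j^*
 = \rho_i(\alpha_j(y)) \, V(\sigma_\theta(m, \cdot)).
\]
Since $t_j^*$ has degree $-h_j$, it follows from~(\ref{Eq:Deg}) that
\[
t_j \, \rho_i(y) \, t_j^* = \sigma_\theta(m, h_j) \, \rho_i(\alpha_j(y)).
\]
Set $\chi_j = \overline{\sigma_\theta(\cdot, h_j)}$ and
$w_j = t_j V(\chi_j)$. Then $w_j$ is a unitary of degree~$h_j$. Since
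$\rho_i(y)$ has degree~$m$, we get
$\Ad(w_j) \circ \rho_i = \rho_i \circ \alpha_j$. Using~(\ref{Eq:Deg})
again, we have
\begin{align*}
w_j w_k & = \overline{\sigma_\theta(h_k, h_j)} \, t_j t_k V(\chi_j \chi_k), \\
w_k w_j & = \overline{\sigma_\theta(h_j, h_k)} \, t_k t_j V(\chi_j \chi_k).
\end{align*}
Therefore $[w_j, w_k] = (h^* \theta)_{jk} [t_j, t_k]$. In view
of~(\ref{Eq:Eta}), the relations~(\ref{Eq:S}) hold with
$s = \eta \cdot (h^* \theta)^{-1}$. So $s \in S$ and
$\eta = s \cdot h^* \theta$.
\end{proof}

\begin{lemma}\label{L:Null}
For $h \in (\Z^3)^3$ and $s \in \T^3$, the set
$\{ \theta \in \T^3 \colon \theta \cdot h^* \theta = s \}$ is closed and
has Haar measure zero.
\end{lemma}

\begin{proof}
Regard $h$ as the matrix with rows $h_1, h_2, h_3$. The endomorphism
$\theta \mapsto h^* \theta$ of $\T^3$ is given by the integer matrix
$\bigwedge^2 h$ of $2 \times 2$ minors of~$h$. We have
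$\det (\bigwedge^2 h) = \det(h)^2 \geq 0$, while the $3 \times 3$ matrix
$-1$ has determinant~$-1$. So $1 + \bigwedge^2 h \neq 0$. Hence some
coordinate of $\theta \mapsto \theta \cdot h^* \theta$ is a nontrivial
character of~$\T^3$. The level sets of such a character have measure
zero.
\end{proof}

\begin{theorem}\label{T:Main}
Let $B$ be a separable C*-algebra. There is a meager set
$X_B \subseteq \T^3$ of Haar measure zero with the following property. If
$\theta \notin X_B$, then for every nonzero C*-algebra $A$ and every
nuclear C*-algebra~$F$, we have
\[
D_\theta \otimes A \not\cong D_\theta^{\op} \otimes B \otimes F
\qquad \text{and} \qquad
P_\theta \otimes A \not\cong P_\theta^{\op} \otimes B \otimes F.
\]
\end{theorem}

\begin{proof}
We may assume that $B$ and $F$ are nonzero. Let $S$ be as in
Proposition~\ref{P:Upper}, and set
\[
X_B = \Omega(B) \cup \bigcup_{s \in S} \, \bigcup_{h \in (\Z^3)^3}
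 \{ \theta \in \T^3 \colon \theta \cdot h^* \theta = s \}.
\]
By Lemma~\ref{L:Ob}(\ref{O:Count}) and Lemma~\ref{L:Null}, this is a
countable union of closed sets of measure zero. So it is meager and has
measure zero.

Suppose that
$D_\theta \otimes A \cong D_\theta^{\op} \otimes B \otimes F$. The
algebra $D_\theta^{\op}$ is a simple model of $P_{\overline{\theta}}$, by
Remark~\ref{R:Model} and Lemma~\ref{L:P}(\ref{P:Op}). Using, in order,
Proposition~\ref{P:Lower}, (\ref{Eq:Nuc}), and
Proposition~\ref{P:Transfer}, we get
\[
\theta \in \Omega(D_\theta \otimes A)
 = \Omega(D_\theta^{\op} \otimes B)
 \subseteq \Omega(P_{\overline{\theta}} \otimes B) \cup \Omega(B).
\]
If $\theta \in \Omega(P_{\overline{\theta}} \otimes B)$, then
Proposition~\ref{P:Upper} gives $s \in S$ and $h$ with
$\theta = s \cdot h^* \overline{\theta}$, that is,
$\theta \cdot h^* \theta = s$. So $\theta \in X_B$ in either case.

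If instead $P_\theta \otimes A \cong P_\theta^{\op} \otimes B \otimes F$,
then Proposition~\ref{P:Lower} and~(\ref{Eq:Nuc}) give
$\theta \in \Omega(P_{\overline{\theta}} \otimes B)$. Again
$\theta \in X_B$.
\end{proof}

\begin{corollary}\label{C:AnyA}
Let $A$ be a nonzero separable C*-algebra, and let $F$ be a nonzero
nuclear C*-algebra. For $\theta \notin X_{A^{\op}}$, the algebra
$D_\theta \otimes A \otimes F$ is not stably isomorphic to its opposite.
As $\theta$ varies over the complement of $X_{A^{\op}}$, these algebras
represent continuum many stable isomorphism classes. The same statements
hold with $P_\theta$ in place of~$D_\theta$.
\end{corollary}

\begin{proof}
For the first statement, use Theorem~\ref{T:Main} with $A^{\op}$,
$A \otimes F \otimes \K$, and $F^{\op} \otimes \K$ in place of $B$, $A$,
and~$F$. For the second, the set
$\Omega(D_\theta \otimes A \otimes F \otimes \K)
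 = \Omega(D_\theta \otimes A)$
is countable and contains~$\theta$. So each stable isomorphism class
occurs for only countably many~$\theta$. The proof for $P_\theta$ is
identical.
\end{proof}

\section{The K-theory of $D_\theta$ and of its tensor products}
\label{Sec:6}

\begin{proposition}\label{P:KK}
For every $\theta \in \T^3$, the unital map $\C \to D_\theta$ is a
KK-equivalence. In particular, $D_\theta$ satisfies the UCT,
$K_0(D_\theta) = \Z \cdot [1] \cong \Z$, and $K_1(D_\theta) = 0$.
\end{proposition}

\begin{proof}
Use the notation of Definition~\ref{D:D}. The algebra $Q$ is
contractible, and the unital map $\C \to Z$ is a
KK-equivalence~\cite{JS}. So each unital map $\C \to D_n$ is a
KK-equivalence, and hence so is each~$\varphi_n$. By
Remark~\ref{R:Model}, there are maps as in~(\ref{Eq:Retr}). The direct
system is therefore admissible in the sense of Meyer and Nest (Lemma~2.7
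of~\cite{MN}). By Section~2 of~\cite{MN}, for each separable~$B$ there is
then an exact sequence
\[
0 \longrightarrow {\varprojlim}^1 KK^{* + 1}(D_n, B)
 \longrightarrow KK^*(D_\theta, B)
 \longrightarrow \varprojlim KK^*(D_n, B) \longrightarrow 0.
\]
All maps in the inverse systems are isomorphisms. So
$KK^*(D_\theta, B) \to KK^*(\C, B)$ is an isomorphism for all
separable~$B$, and the Yoneda lemma finishes the proof.
\end{proof}

Thus, for any separable~$A$, the map $a \mapsto 1 \otimes a$ from $A$ to
$D_\theta \otimes A$ is a KK-equivalence. It identifies the ideal
lattices, by Lemma~\ref{L:Known}(\ref{K:Ideals}). It also identifies the
tracial states, because $D_\theta$ has only one. By
Corollary~\ref{C:AnyA}, no value of these invariants which is attained by
a nonzero separable C*-algebra forces the existence of an
anti-automorphism.

From now on, fix $\theta \notin X_{\C}$ and set $D = D_\theta$. By
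Theorem~\ref{T:Main}, this algebra satisfies~(\ref{Eq:Main}).

\begin{corollary}\label{C:Elliott}
Let $F$ be a simple separable unital nuclear $Z$-stable C*-algebra. Then
$D \otimes F$ is simple, separable, unital, exact, and $Z$-stable, and is
not stably isomorphic to its opposite. The inclusion
$F \to D \otimes F$ is a KK-equivalence and induces an isomorphism of
Elliott invariants. If $F$ satisfies the UCT, or is purely infinite, then
the same is true of $D \otimes F$.
\end{corollary}

\begin{proof}
Only pure infiniteness and the order on $K_0$ remain to be checked. We
use the following results from Sections 4 and~5 of~\cite{Ro2}. A simple
unital exact $Z$-stable algebra with no tracial state is purely infinite,
and then every element of $K_0$ is positive. If it has a tracial state,
then it has strict comparison by traces, and a nonzero element of $K_0$
is positive exactly when every tracial state is strictly positive on it.
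These results apply to both $F$ and $D \otimes F$, and the inclusion
identifies their K-groups and their tracial states.
\end{proof}

\begin{corollary}\label{C:O2}
The algebra $D \otimes \OO_2$ is simple, separable, unital, exact, purely
infinite, $\OO_2$-absorbing, and KK-equivalent to zero. It is not stably
isomorphic to its opposite. There are continuum many stable isomorphism
classes of algebras with all these properties.
\end{corollary}

\begin{proof}
Combine Corollaries \ref{C:AnyA} and~\ref{C:Elliott} with the isomorphism
$\OO_2 \otimes \OO_2 \cong \OO_2$.
\end{proof}

Finally, we return to the setting of~\cite{PV1}. Question~8.1 there asks
for examples with the K-theory of an arbitrary UHF algebra. A partial
answer is in~\cite{PV2}, and a full answer can be derived from Theorem~C
of~\cite{Mo1}. The following examples have the additional feature that no
nuclear tensor factor removes the asymmetry.

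\begin{corollary}\label{C:UHF}
Let $U$ be an infinite dimensional UHF algebra. Then $D \otimes U$ has
the Elliott invariant of~$U$, satisfies the UCT, is approximately
divisible, and has tracial rank zero. In particular, it has real rank
zero and stable rank one, and its unique tracial state determines the
order on projections. Its Cuntz semigroup is
$W(D \otimes U) \cong K_0(U)_+ \sqcup (0, \infty)$. For every nonzero
nuclear~$F$, the algebra $D \otimes U \otimes F$ is not stably isomorphic
to its opposite.
\end{corollary}

\begin{proof}
Infinite dimensional UHF algebras are $Z$-stable~\cite{JS}, so
Corollary~\ref{C:Elliott} applies. Approximate divisibility is inherited
from~$U$. The Cuntz semigroup is given by Corollary~5.7 of~\cite{BPT},
and the last statement is a case of Corollary~\ref{C:AnyA}. For the
stated consequences of tracial rank zero, see~\cite{Li}.

It remains to prove tracial rank zero. Since $D \otimes U$ has strict
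comparison, it suffices to do the following. Given a finite set, we find
a projection $p$ of arbitrarily small trace which almost commutes with
the set, and such that the compression of the set by $1 - p$ is almost
contained in an AF~subalgebra with identity $1 - p$.

We may assume that the set consists of elements $a \otimes z \otimes y$
with $a \in \Qt$, $z \in Z^{\otimes n}$, and $y \in M_k$, where
$U = M_k \otimes U_0$ and $n$ is as large as we like. Their images at the
next stage are $\psi_n(a) \otimes z \otimes y$. Consider the algebra
$Z \otimes U_0 \cong U_0$ formed using the new tensor factor~$Z$. Its
hereditary subalgebra generated by $\varepsilon_n'(\Co) \otimes 1$ has an
approximate identity $(p_l)_{l \geq 1}$ of projections. These have trace
at most $1 / (n + 1)$, by~(\ref{Eq:Small}). They commute with $z$
and~$y$, annihilate the range of~$\psi_n''$, and act as an approximate
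identity on the range of~$\psi_n'$. So they asymptotically commute with
$\psi_n(a) \otimes z \otimes y$. Moreover, the compression of this
element by $1 - p_l$ has distance tending to zero from
\[
(1 - p_l) \big( 1 \otimes Z^{\otimes (n + 1)} \otimes U \big) (1 - p_l).
\]
This algebra is a corner of a UHF algebra, so it is~AF. Take $p = p_l$
for large~$l$.
\end{proof}

\section{Open problems}\label{Sec:7}

No simple separable unital nuclear algebra can satisfy~(\ref{Eq:Main}),
since its tensor product with $\OO_2$ is~$\OO_2$. The main question left
open, here and in~\cite{Mo2}, is the following weaker one.

\begin{question}\label{Q:Nuc}
Is there a simple separable unital nuclear $Z$-stable C*-algebra which is
not isomorphic to its opposite?
\end{question}

By the classification theorem, such an algebra would fail the UCT. Our
invariant cannot find one, because~(\ref{Eq:Nuc}) shows that it takes the
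same value on all nonzero nuclear algebras.

The set $S$ in Proposition~\ref{P:Upper} comes from separability, and we
have no description of it.

\begin{question}\label{Q:Explicit}
Can $G$ be chosen so that $P_\theta \otimes \OO_2$ is not isomorphic to
its opposite whenever $\theta$ generates a dense subgroup of~$\T^3$?
\end{question}

It would be enough to show that, for $B = \C$, the set $S$ can be taken
to consist of elements of finite order.

Property~(T) is what produces the ideal in Proposition~\ref{P:Lower}. A
different mechanism seems to be needed for algebras with stronger
approximation properties.

\begin{question}\label{Q:CCAP}
Is there a simple separable $\OO_2$-absorbing C*-algebra with the
completely contractive approximation property which is not isomorphic to
its opposite?
\end{question}

\end{document}
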